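# Splitting orbits: a short proof of the regularity theorem for symmetric and alternating groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anagnostopoulou-Merkouri and Burness proved that any $n-1$ core-free subgroups of $S_n$, and any $n-2$ of $A_n$, have conjugates with trivial intersection. We give a short proof for all $n\ge5$ that uses neither the classification of finite simple groups nor a computer. We also reprove the rest of their theorem, on primitive and soluble maximal subgroups, using one counting lemma and hand calculations.

## 1. Introduction

A tuple $(H_1,\dots,H_k)$ of core-free subgroups of a finite group $G$ is *regular* if $\bigcap H_i^{g_i}=1$ for some $g_i\in G$. The *regularity number* $R(G)$ is the least $k$ such that all $k$-tuples are regular. Restricting to tuples of mutually conjugate subgroups defines $B(G)$.

For $G$ with socle $A_n$, define $R_{\rm intrans}$, $R_{\rm prim}$ and $R_{\rm sol\,max}$ by restricting, respectively, to intransitive subgroups, to subgroups $H$ with $H\cap A_n$ primitive, and to soluble maximal subgroups.

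**Theorem** ([AB, Theorem 1]). *Let $G$ be almost simple with socle $A_n$.*

*(i) If $G\in\{S_n,A_n\}$, then $R(G)=R_{\rm intrans}(G)=B(G)=n-|S_n:G|$.*

*(ii) If $G$ has a core-free primitive subgroup, then $R_{\rm prim}(G)\le6$, with equality if and only if $G=A_8$. For $n\ge13$ it equals $2$.*

*(iii) If $G$ has a soluble maximal subgroup, then $R_{\rm sol\,max}(G)\le5$, with equality if and only if $G=S_8$. For $n\ge17$ it equals $2$.*

**Previous work.** The value of $B(G)$ also follows from work of Cameron [C] and Whiston [W]. The cases of (ii) and (iii) with conjugate subgroups are due to Burness, Guralnick and Saxl [BGS] and to Burness [B]. Later papers [A, BW] treat groups of Lie type.

The only proof of the theorem that I know is in [AB]. There, (ii) uses theorems of Maróti, Guralnick–Magaard and Garonzi–Maróti, and Magma for $n<60$. Part (i) uses (ii), a long case analysis of set partitions, and Magma for small degrees. Part (iii) uses Magma for $n\le16$.

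**What is new.** We prove all three parts. The separate theorem of [AB] on sporadic groups is not considered.

- Part (i) becomes independent of (ii) and of the classification. We count orbits instead of fixing points, and Lemma 1 replaces the analysis of partitions.
- In (ii), the estimates for orders, minimal degrees and class numbers are replaced by an elementary criterion involving only base size (Lemma 4).
- The remaining small cases are done by hand from standard tables.

**Results quoted.** Call a subgroup of $S_n$ *proper primitive* if it is primitive and does not contain $A_n$. A permutation has *type* $p^k$ if it is a product of $k$ disjoint $p$-cycles.

**(J)** *For $n\ge10$, a proper primitive group contains no non-identity product of two 3-cycles.* Such a product has type $3$, $5$, $2^2$ or $3^2$. These are classical results of Jordan and Manning: see [DM, §3.3] for the first three types and [M1, M2] for the last.

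**(L)** We use the lists of primitive groups of degree at most 48 [DM, RD], and standard data on small groups [At]. In particular, up to conjugacy in $S_n$, a proper primitive group of degree $n\le12$ lies in one of the following.

| $n$ | groups | $n$ | groups |
|---|---|---|---|
| 5 | $AGL_1(5)$ | 9 | $AGL_2(3)$, $P\Gamma L_2(8)$ |
| 6 | $PGL_2(5)$ | 10 | $P\Gamma L_2(9)$ |
| 7 | $AGL_1(7)$, $L_3(2)$ | 11 | $AGL_1(11)$, $M_{11}$ |
| 8 | $PGL_2(7)$, $AGL_3(2)$ | 12 | $PGL_2(11)$, $M_{12}$ |

**(M)** (Moscatiello and Roney-Dougal [MR].) *A primitive group $H$ of degree $n$ has a base of size at most $\lceil\log_2n\rceil+1$, unless $H=M_{24}$ and $n=24$, or $A_m^r\trianglelefteq H\le S_m\wr S_r$ acting on $r$-tuples of $k$-subsets of an $m$-set.* A *base* is a set of points with trivial pointwise stabiliser.

Part (i) needs only (J) and classical facts about degrees at most 9. Result (M) depends on the classification, and is needed only for (ii) and (iii) with $n\ge49$.

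## 2. Two standard observations

Say that $H_1,\dots,H_k$ *kill* $L\le G$ if $L\cap\bigcap H_i^{g_i}=1$ for some $g_i\in G$.

**Descent.** If $|L|$ is a product of at most $k$ primes, then any $k$ core-free subgroups kill $L$. Indeed, no nontrivial subgroup lies in all conjugates of a core-free subgroup.

**Averaging** (the method of Liebeck and Shalev [LS]). Throughout, $P$ denotes a subgroup of prime order. Let $f_H(P)$ be the probability that $P\le H^g$ for uniformly random $g\in G$. For independent random $g_i$, the expected number of subgroups of prime order in $L\cap\bigcap H_i^{g_i}$ is
$$\sum_{P\le L}\ \prod_i f_{H_i}(P).$$
If this is less than 1, the $H_i$ kill $L$. By the AM–GM inequality, as in [BW],
$$\text{a $k$-tuple is regular if }\sum_{P\le G}f_H(P)^k<1\text{ for each of its members }H.\tag{1}$$

For $G\in\{S_n,A_n\}$ we have $f_H(P)=|C\cap H|/|C|$, where $C$ is the $S_n$-class of a generator $x$ of $P$. This holds for $A_n$ because $P$ is normalised by an odd permutation. For $|P|=2$, take a transposition of $x$. For $|P|=p$ odd, swap two cycles of $x$, or take a suitable $(p-1)$-cycle if there is only one.

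## 3. Proof of (i)

Let $G\in\{S_n,A_n\}$ with $n\ge5$, and put $\varepsilon=|S_n:G|$. The group $G$ is transitive on the partitions into blocks of any given size. "Imprimitive" will include "transitive". Since $a!\,b!\le(a+b-1)!$ for $a,b\geq 1$,
$$L\le G\text{ has at least }n-r\text{ orbits, with }r\ge1\quad\Longrightarrow\quad|L|\le(r+1)!/\varepsilon.\tag{2}$$

**Lemma 1.** *Let $1\ne L\le G$ be intransitive, and suppose $H\le G$ is not primitive. Then $L\cap H^g$ has more orbits than $L$ for some $g\in G$.*

*Proof.* Take distinct points $\alpha,\beta$ in a longest $L$-orbit. If $H$ is intransitive, choose $g$ so that they lie in different $H^g$-orbits.

Otherwise $H$ has blocks of some size $a$ with $2\le a\le n/2$. The remaining $n-2\ge3$ points do not lie in one $L$-orbit, since $L$ is intransitive and we chose a longest orbit. So some $L$-orbit $\Delta$ contains some but not all of them. List these $n-2$ points with those of $\Delta$ first. Let $A$ consist of $\alpha$ and the first $a-1$ points, and let $B$ consist of $\beta$ and the last $a-1$. Then $|A\cap\Delta|>|B\cap\Delta|$, so no element of $L$ maps $A$ to $B$. Choose $g$ so that $A$ and $B$ belong to a block system of $H^g$. No element of $L\cap H^g$ then maps $\alpha$ to $\beta$. ∎

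The next lemma starts the process when no intransitive subgroup is available. Its first assertion also appears in [AB].

**Lemma 2.** *Let $\mathcal Q$ be a partition into blocks of size $a$, where $1<a<n$.*

*(a) If $a\ge3$ and $\alpha,\beta$ lie in different blocks, then the common stabiliser of $\mathcal Q$ and $\mathcal Q^{(\alpha\,\beta)}$ preserves $\{\alpha,\beta\}$.*

*(b) If $(n,a)\ne(6,2)$, then some three images of $\mathcal Q$ have a common stabiliser with at least four orbits.*

*Proof.* (a) The only singletons in the common refinement are $\{\alpha\}$ and $\{\beta\}$.

(b) Use $\mathcal Q$, $\mathcal Q^{(\alpha\,\beta)}$ and $\mathcal Q^{(\alpha\,\gamma)}$, with $\beta\ne\gamma$ outside the block of $\alpha$. If $a\ge3$, the stabiliser fixes $\alpha,\beta,\gamma$ by (a). If $a=2$, take these points in distinct blocks $A,B,C$. The stabiliser preserves $\mathcal Q\setminus\mathcal Q^{(\alpha\,\beta)}=\{A,B\}$ and likewise $\{A,C\}$. So it preserves each of $A,B,C$, and $n>6$ gives a fourth orbit. ∎

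**Lemma 3.** *If $n\ge7$, $n\ne8$ and $H$ is proper primitive, then $f_H(P)\le1/(n-2)$ for all $P$.*

*Proof.* Let $n\ge10$ and $P=\langle x\rangle$, and let $x$ move $\delta$. Consider the $n-2$ transpositions $t=(\delta\,\omega)$ with $\omega\ne\delta,\delta^x$. For two distinct ones $t,t'$, the 3-cycle $c=tt'$ fixes $\delta^x$, whereas $c^x$ moves it. Hence
$$(x^{t'})^{-1}x^t=\big((c^x)^{-1}c\big)^{t'}$$
is a non-identity product of two 3-cycles. By (J), each conjugate of $H$ contains $x^t$ for at most one $t$. The bound follows.

For $n=7,9$ we use (L). The nonzero ratios $|C\cap H|/|C|$ are $21/105$, $56/280$, $48/720$ for $L_3(2)$, and $7/105$, $14/280$, $6/720$ for $AGL_1(7)$. Both groups of degree 9 have minimal degree 6. They have at most 63 involutions, in $S_9$-classes of size at least 945. They have at most 224 elements of each odd prime order, in classes of size at least 2240. ∎

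Any $n-\varepsilon-1$ point stabilisers intersect nontrivially, so all three numbers in (i) are at least $n-\varepsilon$. It remains to show that every core-free tuple $(H_1,\dots,H_{n-\varepsilon})$ is regular.

**Step 1.** *Suppose that $n-\varepsilon-1$ members are not primitive. Suppose also that one of these is intransitive, or that three of them have blocks of the same size $a$, with $(n,a)\neq(6,2)$. Then the tuple is regular.*

Start with one member giving two orbits, or with three giving four by Lemma 2. By Lemma 1, each further non-primitive member adds an orbit, unless the intersection is already trivial. We reach an intersection with at least $n-\varepsilon$ orbits. It has order at most 3 by (2), so the last member kills it.

**Step 2.** *The case $n\ge7$ with at most one primitive member.*

Step 1 applies, because among any $n-3$ imprimitive subgroups three share a block size. Indeed, block sizes lie in $[2,n/3]\cup\{n/2\}$, so there are at most $n/3$ of them, and $2n/3<n-3$ for $n\ge10$. For $n=7,8,9$ there are $0,2,1$ block sizes.

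**Step 3.** *The case $n\ge7$, $n\ne8$, with $k\ge2$ primitive members.*

Start from a point stabiliser $G_\omega$ and apply Lemma 1 with each of the other $n-\varepsilon-k$ members. Let $L$ be the intersection of the chosen conjugates of these members, with $L=G$ if there are none. Then $L_\omega$ has at least $n-(k+\varepsilon-2)$ orbits, so (2) gives
$$|L|\le n|L_\omega|\le n\,(\varepsilon+1)(\varepsilon+2)\cdots(\varepsilon+k-1).$$
The first two of these $k$ factors have mean $(n+\varepsilon+1)/2\le n-2$. The others have at most the same mean, since $\varepsilon+k-1\le n-1$. Thus $|L|\le(n-2)^k$. By Lemma 3 and averaging, the $k$ primitive members kill $L$.

**Step 4.** *Degrees 5, 6 and 8.*

If $n\ge6$ and some member fixes a point $\omega$, we can reduce to degree $n-1$. To do so, conjugate the other members so that none contains $(A_n)_\omega$, and intersect them with $G_\omega$.

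*Degree 5.* A transitive member has order dividing $20/\varepsilon$, so the others kill it by descent. If there is none, use Step 1.

*Degree 6.* An outer automorphism of $S_6$ interchanges the classes of $PGL_2(5)$ and $S_5$, interchanges those of $S_2\wr S_3$ and $S_4\times S_2$, and preserves that of $S_3\wr S_2$. So if a member is primitive, we can reduce to degree 5. Otherwise Step 1 applies, unless all members are imprimitive and one lies in $S_2\wr S_3$. In that case it applies after the automorphism.

*Degree 8.* By Step 2 we may assume $H_1$ is primitive. If $H_1\le PGL_2(7)$, then $|H_1|$ divides $2^4\cdot3\cdot7/\varepsilon$, and descent applies.

Otherwise $H_1\le AGL_3(2)\le A_8$. It then suffices to treat six maximal subgroups of $A_8$ with $H_1=AGL_3(2)$. By the reduction to degree 7, we may assume none is $A_7$. The following table gives $f_H(P)$ for $P\le H_1$ and the remaining maximal subgroups $H$.

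| type of $P$ | $2^2$ | $2^4$ | $3^2$ | $7$ |
|---|---|---|---|---|
| number of such $P\le H_1$ | 42 | 49 | 112 | 64 |
| $AGL_3(2)$, either class | 1/5 | 7/15 | 1/5 | 1/15 |
| stabiliser of a 2-set | 8/28 | 4/28 | 1/28 | 0 |
| stabiliser of a 3-set | 12/56 | 0 | 2/56 | 0 |
| $(S_4\wr S_2)\cap A_8$ | 7/35 | 11/35 | 2/35 | 0 |

We have
$$42(2/7)^4+49(7/15)^4+176(1/5)^4<3.$$
So suitable conjugates of four further members leave at most two subgroups of prime order in $H_1$. All the ratios are below $1/2$, so the sixth member kills what is left. This proves (i). ∎

## 4. Proof of (ii)

### Degrees at least 13

For $H\le S_n$ put
$$Q(H)=\sum_C\frac{|C\cap H|^2}{|C|},$$
summed over the $S_n$-classes of elements of prime order. Then $\sum_Pf_H(P)^2\le Q(H)$. By (1), it suffices to show that $Q(H)<1$ for every proper primitive $H$.

The first half of the next proof is a permutation analogue of Rao and Sprumont's weight bound for transitive codes [RS].

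**Lemma 4.** *If $n\ge49$ and $H\le S_n$ is transitive with a base of size $b\le n/7$, then $Q(H)<1$.*

*Proof.* Fix $u>0$, and suppose that $N>0$ elements of $H$ move exactly $u$ points. Put
$$X=(n/u)^u,\qquad Y=\big(n/(n-u)\big)^{n-u},$$
with $Y=1$ if $u=n$. Then $Y\le e^u$ and $\binom nu\ge\max(X,Y)\ge X^{11/14}Y^{3/14}$.

Let $w(x)$ be the number of base points moved by $x$. By transitivity, each point is moved by a proportion $u/n$ of our $N$ elements. So $w$ has mean $bu/n$ on them, and $w\ge1$ forces $u\ge7$. An element of $H$ is determined by the images of the base. Hence AM–GM gives, for every $\lambda>0$,
$$N\lambda^{bu/n}\le\sum_{x\in H}\lambda^{w(x)}\le(1+n\lambda)^b.$$
Take $\lambda=u/(n(n-u))$, or use $N\le n^b$ if $u=n$. This yields
$$N\le(n^uXY)^{b/n}\le(n^uXY)^{1/7}.$$

A class $C$ of elements of prime order $p$ moving $u$ points has size $\binom nuD$, where $D=\prod_{1\le i\le u,\ p\nmid i}i$. By concavity, the mean of $\log$ over $j+1,\dots,j+p-1$ is at least its mean over the interval $[j,j+p]$. Therefore
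$$D\ge(u/e)^{u(p-1)/p}\ge(u/e)^{u/2}=(n/e)^{u/2}X^{-1/2}.$$

Combining these estimates,
$$\frac{N^2}{|C|}\le n^{2u/7}(e/n)^{u/2}\,Y^{1/14}\le(e^8/n^3)^{u/14}<0.77^u.$$
The classes with support size $u$ together contribute at most $N^2/\min|C|$. So $Q(H)\le\sum_{u\ge7}0.77^u<1$. ∎

Every proper primitive group of degree $n\ge49$ has such a base. We have $\lceil\log_2n\rceil+1\le n/7$, so only the exceptions in (M) need checking. We may assume $k\le m/2$.

- If $r\ge2$, then $H\le S_l\wr S_r$ with $n=l^r$. Fixing $l-1$ constant tuples leaves only $S_r$, and $r-1$ more points complete a base. Its size is $l+r-2\le l^r/7$.
- If $r=1$ and $k\ge3$, then $m\ge8$. Part (i) gives a base of size $m-1\le\binom m3/7$.
- If $r=1$ and $k=2$, then $m\ge11$. Take two pairs from each of $\lfloor m/3\rfloor$ disjoint triples. If two points remain, add a pair containing just one of them. This base has size at most $2m/3\le\binom m2/7$.

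Now let $13\le n\le48$. Passing to a subgroup does not increase $Q$. Nor does passing from a transitive group of degree $d$ to a point stabiliser acting on $d-1$ points. Indeed, for a class of support size $u$, this multiplies both $|C\cap H|$ and $|C|$ by $(d-u)/d$.

By (L), it therefore suffices to treat the groups in the table below. Their point stabilisers account for $AGL_1(p)$, and for $L_4(2)$, $M_{23}$, $U_4(2).2$, $L_5(2)$, $S_8$ in degrees $15,23,27,31,35$.

The class of type $p^k$ has size $n!/(p^kk!\,(n-pk)!)$. The fourth column lists $|C\cap H|$ for some classes. Every other class of prime order meeting $H$ has size at least $c$, so these others contribute at most $|H|^2/c$ in total. Beside $c$ we give the smallest such class, or a bound on the support size $u$.

| $n$ | $H$ | order at most | classes counted separately | $c$ | $Q<$ |
|---|---|---|---|---|---|
| 13 | $L_3(3)$ | 5616 | $2^4$: 117, $3^3$: 104, $3^4$: 624 | $4.7\cdot10^8$ ($13^1$) | 0.3 |
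| 14 | $PGL_2(13)$ | 2184 | $2^6$: 91, $2^7$: 78 | $2.2\cdot10^7$ ($3^4$) | 0.3 |
| 16 | $AGL_4(2)$ | 322560 | $2^4$: 210, $2^6$: 840, $2^8$: 645, $3^4$: 4480, $3^5$: 1792, $5^3$: 21504, $7^2$: 46080 | no others | 0.4 |
| 17 | $P\Gamma L_2(16)$ | 16320 | $2^6$: 68, $2^8$: 255 | $6\cdot10^9$ ($3^5$) | 0.1 |
| 21 | $PGL_2(7)$, $S_7$ | 5040 | | $3\cdot10^8$ ($2^5$) | 0.1 |
| 21 | $P\Gamma L_3(4)$ | 120960 | $2^7$: 360, $2^8$: 315 | $2\cdot10^{12}$ ($3^5$) | 0.1 |
| 22 | $M_{22}.2$ | 887040 | $2^7$: 330, $2^8$: 1155, $2^{11}$: 1386 | $8\cdot10^{13}$ ($3^6$) | 0.1 |
| 24 | $M_{24}$ | 244823040 | $2^8$: 11385, $2^{12}$: 31878, $3^6$: 226688, $3^8$: 485760 | $10^{18}$ ($5^4$) | 0.1 |
| 25 | $S_5\wr S_2$ | 28800 | | $3\cdot10^9$ ($2^5$) | 0.3 |
| 25–33 | $AGL_2(5)$, $AGL_3(3)$, $L_3(5)$, $P\Gamma L_2(q)$ for $q=25,27,32$ | 372000 | | $7\cdot10^{12}$ ($u\ge18$) | 0.1 |
| 28 | $Sp_6(2)$ | 1451520 | $2^6$: 63 | $2\cdot10^{15}$ ($2^{10}$) | 0.1 |
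| 32 | $AGL_5(2)$ | 319979520 | $2^8$: 930 | $1.9\cdot10^{17}$ ($2^{16}$) | 0.6 |
| 36 | $S_6\wr S_2$, $S_9$, $Sp_6(2)$ | 1451520 | | $1.3\cdot10^{13}$ ($2^6$) | 0.2 |
| 40, 45 | $PGL_4(3)$, $U_4(2).2$, $S_{10}$ | 12130560 | | $10^{17}$ ($u\ge16$) | 0.1 |
| $p+1$ | $PGL_2(p)$, $p$ prime, $17\le p\le47$ | $p^3-p$ | | $p!!$ ($2^{(p+1)/2}$) | 0.7 |

Thus all proper primitive pairs are regular for $n\ge13$. A single nontrivial subgroup is not regular, so $R_{\rm prim}(G)=2$.

### Degrees at most 12

We show that five subgroups suffice unless $G=A_8$.

*Degrees 5 and 6.* Apply (i) to $G\cap S_n$. This also covers $G\not\le S_6$: a primitive subgroup normalises its intersection $L_2(5)$ with $A_6$, and so lies in $S_6$.

*Degrees 7 and 9–12.* Each group in (L) has fewer than $(n-2)^4$ subgroups of prime order. Its order shows this, except for $M_{11}$ and $M_{12}$, where the numbers are 925 and 7195. Now use Lemma 3 and averaging.

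*The group $A_8\cong GL_4(2)$.* The two classes of $AGL_3(2)$ are the stabilisers of nonzero vectors and of hyperplanes. Given three vectors and two hyperplanes $U_1,U_2$, choose a hyperplane $W$ containing the vectors and a nonzero $v\in W\cap U_1\cap U_2$. The transvection with axis $W$ and centre $v$ fixes all five objects. Together with (i), this gives $R_{\rm prim}(A_8)=6$.

*The group $S_8$.* The two classes of $AGL_3(2)$ fuse. So any four such subgroups are conjugate to the stabilisers of four basis vectors, and form a regular tuple.

We may therefore assume $H_1=PGL_2(7)$. It contains $21,28,28,8$ of the $105,420,560,960$ subgroups of types $2^4,2^3,3^2,7$ respectively. With the table in Step 4, this shows that every proper primitive $H$ has $f_H\le7/15$ on type $2^4$, and $f_H\le1/5$ otherwise. Since $21(7/15)^3+64/5^3<3$, three further members leave at most two subgroups of prime order. The fifth kills what is left. ∎

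## 5. Proof of (iii)

A non-primitive maximal subgroup of $G\in\{S_n,A_n\}$ has the form $(S_a\times S_b)\cap G$ with $a\ne b$, or $(S_a\wr S_b)\cap G$. It is soluble only if $a,b\le4$. So Section 4 gives $R_{\rm sol\,max}(G)=2$ for $n\ge13$, $n\ne16$.

Part (i) covers $n=5$ and $G=A_6$. In the remaining cases we show that four subgroups suffice unless $G=S_8$.

**A primitive member, $n\ge7$.** A soluble primitive group is affine. So a maximal one is $AGL_1(7)\cap G$, $AGL_1(11)\cap G$ or $AGL_2(3)\cap G$. In the first two cases use descent.

The group $AGL_2(3)$ has $85<7^3$ subgroups of prime order, and every member of the tuple has $f_H\le1/7$ on them. For primitive members this is Lemma 3. For $S_3\wr S_3$, which has 135 involutions and 98 elements of order 3, use the class size bounds 945 and 2240 from that lemma. Averaging finishes this case.

For $n\ge7$, we may now assume that no member is primitive.

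**Degree 7.** The 3-sets $\{1,2,3\}$, $\{1,4,5\}$, $\{2,4,6\}$ have trivial common stabiliser.

**Degrees 9, 12 and 16.** We have four partitions, each into three or four blocks of size three or four. If two shapes occur, put one of each first.

Arrange the first two partitions as the rows and columns of an array. Its matrix of cell sizes is the all-ones matrix $J$, unless $n=12$ and the shapes agree. In that case use $J+I$ of order 3, or $J-I$ of order 4. Choose $\alpha,\beta,\gamma$ in distinct rows and distinct columns, and on the diagonal in the case $J+I$.

For the third partition, take the rows or columns with $\alpha,\beta$ swapped. For the fourth, swap $\alpha,\gamma$ instead. By Lemma 2(a), the common stabiliser fixes $\alpha,\beta,\gamma$. It therefore preserves three rows and three columns, hence all of them, and so it is trivial.

**Degree 8.** The members stabilise bisections or, in $S_8$ only, perfect matchings. Take the bisection $1234|5678$, its images under $(1\,5)$ and $(1\,6)$, and $1257|3468$. By Lemma 2(a), their common stabiliser in $S_8$ is $\langle(3\,4)\rangle$. This settles $A_8$. By descent it also settles 5-tuples in $S_8$ with at least four bisections. Otherwise, arrange two matchings to form an 8-cycle. Their common stabiliser has order 8, and the other three members kill it.

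It remains to show that any four bisections have nontrivial common stabiliser in $S_8$. They define a map from the eight points to $\mathbb F_2^4$. If it is not injective, a transposition preserves all four.

Otherwise let $\phi$ be the indicator function of the image, written as a reduced polynomial over $\mathbb F_2$. Its quartic and cubic coefficients are its sums over the whole space and over the coordinate hyperplanes. These are 8 and 4, so $\deg\phi\le2$. The polar form of $\phi$ is degenerate, since otherwise $\phi$ would take the value 1 six or ten times. So its radical has dimension at least 2.

On the radical, $v\mapsto\phi(v)+\phi(0)$ is linear, and hence vanishes at some $v\ne0$. Translation by $v$ preserves $\phi$ and all four bisections. Thus $R_{\rm sol\,max}(S_8)=5$.

**Degree 6.** We verify (1) with $k=4$. In $S_6$, counting fixed pairs and fixed bisections gives the sums
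$$15(7/15)^4+80(1/5)^4<1,\qquad 30(2/5)^4+45(1/5)^4+40(1/10)^4<1$$
for $S_4\times S_2$ and $S_3\wr S_2$ respectively. The outer automorphism gives the first sum for $S_2\wr S_3$ too.

If $G\not\le S_6$, each soluble maximal subgroup lies in the normaliser $N$ in ${\rm Aut}(A_6)$ of a Sylow $p$-subgroup of $A_6$ [At]. Since $NA_6={\rm Aut}(A_6)$, we may assume $G={\rm Aut}(A_6)$.

For $p=3$, all elements of prime order in $N$ lie in $S_3\wr S_2$, and we get the second sum above. The involution classes of $G$ have sizes $45,30,36$. The group $N$ meets them in $5,6,4$ elements for $p=2$, and in $5,0,6$ elements for $p=5$. In the latter case it also contains one of the 36 subgroups of order 5. In both cases,
$$\sum_{P\le G}f_N(P)^4=\sum_{P\le N}f_N(P)^3\le15/5^3<1.$$
This completes the proof of the theorem. ∎
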